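\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\stmt}[2]{\bigskip\noindent\textbf{#1.} {\slshape #2}\par\bigskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\bigskip}
\numberwithin{equation}{section}

\begin{document}

\title{The Eilenberg--Moore spectral sequence of projective unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fibration $BS^1\to BU(n)\to BPU(n)$ has a spectral sequence converging to the mod $p$ cohomology of $BPU(n)$. Its second page is the cohomology of the additive group, acting on monic polynomials of degree $n$ by translation of the roots. Toda showed that it collapses for $p=2$ and $n\equiv 2$ mod $4$. We prove that it does not collapse when $p\geq 5$ and $p^3$ divides $n$. For these $n$ the Hodge and de Rham Betti numbers of $BPGL_n$ in characteristic $p$ exceed the mod $p$ Betti numbers of $BPU(n)$ by unbounded amounts.

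\begin{description}
\item[2020 Mathematics Subject Classification:] 55R40, 55T20, 20J06, 14F40
\item[Key words:] Lie groups; classifying spaces; Eilenberg--Moore spectral sequence; Hodge cohomology.
\end{description}
\end{abstract}

\section{Introduction}

Let $PU(n)=U(n)/S^1$ be the projective unitary group. Duan \cite{D} determined its integral cohomology ring from the Gysin sequence of the circle bundle $U(n)\to PU(n)$. The corresponding problem for $BPU(n)$, which asks for all characteristic classes of projective bundles, remains open. Delooping the circle bundle produces a purely algebraic candidate for the answer. We show that this candidate is in general too large.

Fix a prime $p$ and put $k=\mathbb{F}_p$. Cohomology has coefficients in $k$ unless others are shown. Tensoring with a line bundle of Chern class $s$ acts on $H^*(BU(n))=k[c_1,\dots,c_n]$ by
\begin{equation}
c_i\longmapsto \sum_{0\leq j\leq i}\binom{n-j}{i-j}c_j\,s^{i-j}.
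\end{equation}
This is the action of the additive group scheme $\Ga$ which translates the Chern roots. In place of a Gysin sequence, the principal fibration $BS^1\to BU(n)\to BPU(n)$ has the Eilenberg--Moore spectral sequence
\begin{equation}\label{EM}
E_2=H^*(\Ga;k[c_1,\dots,c_n])\ \Longrightarrow\ H^*(BPU(n)).
\end{equation}
Whenever it collapses, the groups $H^*(BPU(n))$ are given by the substitution (1.1) alone.

\stmt{Theorem A}{If $p\geq5$ and $p^3$ divides $n$, the spectral sequence (\ref{EM}) does not collapse at $E_2$.}

The differential is found on a subgroup. Let $V=(\mathbb{Z}/p)^3$ act by permutation of coordinates on the torus $T=(S^1)^V/S^1$, and put $Q=T\rtimes V\subset PU(p^3)$.

\stmt{Theorem B}{If $p\geq5$, the Serre spectral sequence
\begin{equation}\label{SS}
E_2=H^*(V;H^*(BT))\ \Longrightarrow\ H^*(BQ)
\end{equation}
does not collapse at $E_2$.}

From these we deduce Theorem C of Section 6. It bounds from below the part of $E_2$ that is lost in (\ref{EM}), and compares the Hodge, de Rham and singular cohomology of $BPGL_n$.

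The spectral sequence (\ref{EM}) goes back to Toda \cite{T}, who proved that it collapses for $p=2$ and $n\equiv2$ mod $4$. It also collapses when $p\nmid n$, since $E_2$ then has a single column. The cohomology of $BPU(p)$ was studied by Vistoli \cite{V} and Kameko--Yagita \cite{KY}, and Gu \cite{Gu} computed that of $BPU(n)$ in low degrees. Fan \cite{F} used classes pulled back from $K(\mathbb{Z},3)$, as we shall, to show that $H^*(BPU(p^2))$ is not detected on elementary abelian subgroups for odd $p$. Kameko and Mimura \cite{KM} found a differential at the prime $3$ in a different spectral sequence, that of Rothenberg and Steenrod for $E_8$.

On the algebraic side, Totaro \cite{To} began the comparison of the de Rham cohomology of $BG$ in characteristic $p$ with its singular cohomology, and found that they differ for $Spin_{11}$ at $p=2$. Kubrak and Prikhodko \cite{KP} proved that the former is never smaller. Kubrak and Scavia \cite{KS} deduced from Toda's collapse theorem that they agree for $PGL_{4m+2}$ at $p=2$. We know of no earlier example of a non-zero differential in (\ref{EM}). Our results do not compute $H^*(BPU(n))$, and they say nothing about the cases $p\leq3$ or $p^3\nmid n$.

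The classes involved in the differential restrict to zero on $T$ and are torsion over $H^*(V)$. We detect them by residues on the projective plane of $V$. Section 2 contains two facts about polynomials on this plane. Section 3 describes the second page of (\ref{SS}) near its points and lines, and Section 4 constructs a residue functional on that page. In Section 5 we show that a relation among Steenrod operations prevents this functional from extending, which proves Theorem B. Theorem A then follows by means of Lannes' functor. Section 6 gives Theorem C.

\section{Two lemmas on polynomials}

From now on $p\geq5$. Regard $V$ as a vector space over $k$, with a basis $x_1,x_2,x_3$ and dual basis $u_1,u_2,u_3$. Put $R=k[u_1,u_2,u_3]$, and let $L\in R$ be the product of all non-zero linear forms. The polynomials
\[
Y_j=\sum_i x_i^{p^{j+1}}u_i\in R[x]=R[x_1,x_2,x_3],\qquad j=0,1,2,
\]
do not depend on the basis. They are algebraically independent over $R$, because the Moore determinant $\det(u_i^{p^j})$ is non-zero. Let $\mathcal{O}\subset R[x]$ be the $R$-algebra generated by $Y_0$, $Y_1$ and the $x_i^{p^3}$. It contains $Y_2$, and
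\begin{equation}\label{rel}
Y_0^{p^2}=\sum_i u_i^{p^2}x_i^{p^3},\qquad Y_1^{p}=\sum_i u_i^{p}x_i^{p^3}.
\end{equation}

Let $K\subset V$ have order $p$. A basis is \textsl{adapted} to $K$ if $u_2,u_3$ vanish on $K$. For a polynomial $f$ we write $\ord_Kf$ for the largest $j$ with $f\in(u_2,u_3)^j$ in such a basis.

\stmt{Lemma 2.1}{i) The elements $Y_0^aY_1^bx^{p^3\gamma}$, with $a<p^2$, $b<p$ and $\gamma\in\mathbb{N}^3$, form an $R$-basis of $\mathcal{O}$. Moreover $\mathcal{O}[L^{-1}]\cap R[x]=\mathcal{O}$.

ii) Let $c(f)\in R$ be the coefficient of $Y_0^{p^2-1}Y_1^{p-1}$ in $f\in\mathcal{O}$. Then, for every $K$,
\[
\ord_Kc(f)\geq\ord_Kf-(p-1).
\]}

\pf The elements span $\mathcal{O}$ by (\ref{rel}). Take a basis adapted to $K$, invert $u_1$, and put $Y'=Y_1-u_1^{1-p}Y_0^p$. Replacing $Y_1$ by $Y'$ changes the spanning set by a substitution which is unitriangular with respect to $b$. The part of $Y_0^aY'^bx^{p^3\gamma}$ of lowest order in $u_2,u_3$ is
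\[
(x_1^pu_1)^a\,(x_2^{p^2}u_2+x_3^{p^2}u_3)^b\,x^{p^3\gamma}.
\]
Modulo $u_3$ these initial forms are non-zero multiples of distinct monomials in $x$. Hence they are linearly independent over $R$, and remain so modulo $u_3$. The same then holds for the elements themselves. Every non-zero linear form can play the role of $u_3$, so i) follows.

Write $f=\sum f_{a,b,\gamma}Y_0^aY'^bx^{p^3\gamma}$. By the independence of the initial forms, $\ord_Kf$ is the minimum of the numbers $\ord_Kf_{a,b,\gamma}+b$. By (\ref{rel}) we have $c(f)=f_{p^2-1,p-1,0}$. This gives ii).\eop

Fix one basis and define
\[
\Phi=(u_1^pu_2-u_1u_2^p)^{p-2}\in R.
\]
Since $u_1^pu_2-u_1u_2^p$ vanishes on $V$, we have $\ord_K\Phi\geq p-2$ for every $K$.

\stmt{Lemma 2.2}{There is no form $\Psi\in R$ of degree $\deg\Phi+p-1$ such that
\[
\ord_K(\Psi-u^{p-1}\Phi)\geq p-1
\]
for every $K$ and every linear form $u$ which is non-zero on $K$.}

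\pf Set $u_3=0$ and use the $p+1$ subgroups $K$ of this plane. Their equations are the linear factors of $u_1^pu_2-u_1u_2^p$. So $\Psi$ becomes $g\Phi$, where $g$ is a binary form of degree $p-1$ equal to $1$ on every non-zero vector of $k^2$. Then $g(1,t)-1$ has $p$ roots, so $g=u_1^{p-1}$. This contradicts $g(0,1)=1$.\eop

\section{The second page of the spectral sequence (\ref{SS})}

In \S3.1 and \S3.2 the elementary abelian group $V$ may have any rank, unless its rank is stated. Write $H^*(V)=R_V\otimes\Lambda(e_1,e_2,\dots)$, where $R_V$ is the polynomial ring on the classes $u_i=\beta e_i$, and let $L_V$ be the product of its non-zero linear forms. \textsl{Torsion} in the cohomology of $V$ means torsion over $R_V$.

\subsection{The generic part}

Let $P_V=k[z_g:g\in V]$, and let $S_V$ be the subring generated by the differences $z_g-z_h$. We call the polynomial degree in $z$ the \textsl{weight}, and write $S_V^w$ for the part of weight $w$. Thus $S_V^w=H^{2w}(BT)$ in (\ref{SS}).

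Let $\Ga$ act by $z_g\mapsto z_g+s$. Then $P_V=S_V[z_0]$ is an injective $\Ga$-module with invariants $S_V$, so that
\[
H^*(V;S_V)=H^*(V\times\Ga;P_V).
\]
This ring therefore receives a map from $H^*(\Ga;k)$. By \cite[\S4]{CPSK} the latter is free graded commutative on classes $\lambda_i$ of degree $1$ and weight $p^i$, and $y_i$ of degree $2$ and weight $p^{i+1}$, for $i\geq0$. Moreover the subalgebra
\[
\Theta_j=\Lambda(\lambda_0,\dots,\lambda_{j-1})\otimes k[y_0,\dots,y_{j-1}]
\]
restricts isomorphically onto the cohomology of the $j$-th Frobenius kernel of $\Ga$.

\stmt{Lemma 3.1}{Let $V=K\times V'$ with $K$ of rank $j$. Modulo torsion, $N(f)=\prod_{g\in K}gf$ embeds the ring $S_{V'}$ in $H^0(K;S_V)$, multiplying weights by $p^j$. One has
\begin{align}
H^*(K;S_V)/\tors&=(H^*(K;S_K)/\tors)\otimes N(S_{V'}),\label{tf}\\
H^*(K;S_V)[L_K^{-1}]&=H^*(K)[L_K^{-1}]\otimes\Theta_j\otimes N(S_{V'}).\label{gen}
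\end{align}
In both formulae $V'$ acts through the last factor only.}

\pf As a ring with $K$-action,
\[
S_V=S_K\otimes k[z_{g+h}-z_g: g\in K,\ 0\neq h\in V'].
\]
The group $K$ permutes the monomials of the second factor. The fixed ones are the monomials in the $N(z_h-z_0)$. Any other orbit contributes the cohomology of a proper subgroup of $K$, which is killed by $L_K$. Likewise the cross terms of $N(f+f')$ are transfers from proper subgroups. This proves the first claim and (\ref{tf}), and reduces (\ref{gen}) to the case $K=V$.

In that case the same count of orbits gives
\[
H^*(V;P_V)[L_V^{-1}]=H^*(V)[L_V^{-1}]\otimes k[z],\qquad z=\textstyle\prod_g z_g,
\]
with $\Ga$ acting by $z\mapsto z+s^{p^j}$. So $k[z]$ is induced from the $j$-th Frobenius kernel. After inverting $L_V$, the spectral sequence $H^*(\Ga;H^*(V;P_V))\Rightarrow H^*(V;S_V)$ therefore has second page $H^*(V)[L_V^{-1}]\otimes\Theta_j$. This page consists of permanent cycles, and there are finitely many columns in each weight. Hence (\ref{gen}) holds.

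Finally, $H^*(K)$ and $\Theta_j$ are restricted from $V$. So $V'$ acts trivially on them, and hence on $H^*(K;S_K)/\tors$.\eop

\subsection{Restriction to subgroups}

For $K\subset D\subset V$ and a weight $w$, consider the Hochschild--Serre spectral sequence
\begin{equation}\label{HS}
E_2=H^*(D/K;H^*(K;S_V^w))\ \Longrightarrow\ H^*(D;S_V^w).
\end{equation}
After choosing a complement of $K$, it consists of finitely generated modules over $R_D=R_K\otimes R_{D/K}$. Let $\mathcal{B}(K,D)\subset E_2$ be the submodule of classes that are eventually hit by a differential. Let $\mathcal{F}_K^j$ denote the filtration of the abutment by columns.

\stmt{Lemma 3.2}{The module $\mathcal{B}(K,D)$ is torsion. If $|D/K|=p$, it is killed by a power of $L_K$.}

\pf Let $j$ and $d$ be the ranks of $K$ and $D$, and put
\[
h_j(t)=2^j\prod_{0\leq i<j}\frac{1+t^{p^i}}{1-t^{p^{i+1}}}.
\]
By (\ref{gen}), the ranks of the $R_D$-modules $H^*(D;S_V^w)$ have generating function $h_d(t)(1-t^{p^d})^{1-|V/D|}$. Now apply (\ref{gen}) to $K\subset V$, and then to $D/K\subset V/K$. For $E_2$ this gives the same function with $h_j(t)h_{d-j}(t^{p^j})$ in place of $h_d(t)$, and these two are equal. Since $E_\infty$ has the Poincar\'e series of the abutment, it has the same rank as $E_2$. So $\mathcal{B}(K,D)$ has rank zero.

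If $|D/K|=p$, the positive columns of $E_2[L_K^{-1}]$ are torsion free, by (\ref{gen}) and the periodicity of the cohomology of $\mathbb{Z}/p$.\eop

\stmt{Lemma 3.3}{Let $D\subset V$ have index $p$, and let $\ell\in R_V$ be the product of the linear forms that are non-zero on $D$. Let $\xi\in H^*(V;S_V^w)[\ell^{-1}]$ be torsion. Then its restriction to $H^*(D;S_V^w)[L_D^{-1}]$ lies in the image of $\nu=\sum_{g\in V/D}g$, and this restriction vanishes only if $\xi=0$.}

\pf Let $u$ be an equation of $D$, and let $\mathcal{T}\subset H^*(V;S_V^w)$ consist of the elements killed by a power of $u$. By (\ref{gen}) we have $\xi\in\mathcal{T}[\ell^{-1}]$.

Filter $\mathcal{T}$ by $\mathcal{F}_D$. The associated graded module is finitely generated and killed by a power of $u$, so it has finitely many columns. After inverting $L_D$ it embeds in $E_2[L_D^{-1}]$, by Lemma 3.2. But for any module $M$, the $u$-power torsion of $H^*(\mathbb{Z}/p;M)$ is $\nu M\subset H^0$. This proves the first claim. It also shows that $\mathcal{T}\cap\mathcal{F}_D^1$, the kernel of restriction on $\mathcal{T}$, is killed by a power of $L_D$. The second claim follows.\eop

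\stmt{Lemma 3.4}{Let $V$ have rank $3$ and let $K$ have order $p$. In an adapted basis, $\mathcal{B}(K,V)$ is killed by a power of the ideal $(u_1u_2,u_1u_3)$.}

\pf By (\ref{gen}),
\[
E_2[u_1^{-1}]=H^*(K)[u_1^{-1}]\otimes\Theta_1\otimes H^*(V';S_{V'}).
\]
Consider the coefficients in $H^*(V';S_{V'})$ of an element of $\mathcal{B}(K,V)$. By the two parts of Lemma 3.2, they are torsion and they restrict to zero on every subgroup of order $p$ of $V'$. By Lemma 3.3, applied to $V'$, they vanish at every point of $\operatorname{Proj}R_{V'}$. So they are killed by a power of $(u_2,u_3)$.\eop

\subsection{The map $\varphi$}

Now $V$ has rank $3$ again, and we drop the subscript $V$. By Lemma 3.1,
\begin{equation}\label{loc}
H^*(V;S)[L^{-1}]=R[L^{-1}][y_0,y_1,y_2]\otimes\Lambda(e_1,e_2,e_3,\lambda_0,\lambda_1,\lambda_2).
\end{equation}
This vanishes in weights $w\not\equiv0,1$ mod $p$. In weights $w\equiv1$ mod $p$ it is divisible by $\lambda_0$. The degree in the second factor of (\ref{loc}) will be called the \textsl{exterior degree}. It is at most $6$.

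The scalars $t\in k^\times$ act on $V$, and hence on $H^*(V;S)$. We normalize this action so that it multiplies $u_i$ and $e_i$ by $t$. It fixes $y_i$ and $\lambda_i$. Suppose that a monomial in (\ref{loc}) has degree $s$, weight $w$ and character $t^\chi$. Let $j$ be its exterior degree, so that $s=2m+j$ with $m$ its total degree in $u$ and $y$. Then $w+\chi\equiv m+j$ mod $p-1$, and therefore
\begin{equation}\label{cong}
j\equiv2(w+\chi)-s \mod 2(p-1).
\end{equation}
Since $2(p-1)>6$, this congruence determines $j$. It is the reason for our assumption $p\geq5$.

The ring map $S\to k[x]$, $z_g-z_h\mapsto g-h\in V$, is $V$-invariant. It induces
\[
\rho:H^*(V;S)\longrightarrow R[x]\otimes\Lambda(e_1,e_2,e_3).
\]
On $H^*(\Ga;k)$ this is, up to sign, the pull-back along the tautological homomorphism $V\to\Ga(k[x])$. So by \cite[\S4]{CPSK} the generators can be normalized so that
\[
\rho(\lambda_j)=\sum_i x_i^{p^j}e_i,\qquad \rho(y_j)=Y_j.
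\]
In particular, $\rho$ is injective on the part of (\ref{loc}) of exterior degree $0$. Define
\[
X_i=\prod_{g\in V}(z_{g+x_i}-z_g)\in H^0(V;S^{p^3}),\qquad\text{so that }\rho(X_i)=x_i^{p^3}.
\]

\stmt{Lemma 3.5}{i) The image of $X_i$ in (\ref{loc}) has exterior degree $0$.

ii) Let $\mathcal{G}$ be a $k$-linear functor from $kV$-modules to vector spaces. If $w<p^3$, the map $(X_1,X_2,X_3):\mathcal{G}(S^w)^3\to\mathcal{G}(S^{w+p^3})$ is injective.}

\pf For $0<t<p$ the element $z_{tx_i}-z_0$ is a sum of $t$ translates of $z_{x_i}-z_0$. The product over $V$ is additive modulo torsion, so $X_i$ is an eigenvector of $k^\times$ modulo torsion. By (\ref{cong}) it has a single exterior degree, which must be $0$ because $\rho(X_i)=x_i^{p^3}$.

For ii) we follow Duflot \cite{Du}. Let $\Delta:S\to S\otimes k[x]$ be the equivariant ring map with $\Delta f=f\otimes1+1\otimes\rho(f)$ in weight $1$. The part of $\Delta X_i$ of highest degree in $x$ is $x_i^{p^3}$. For $f\in\mathcal{G}(S^w)$, the polynomial $\Delta f$ has degree at most $w$ in $x$ and constant term $f$. A non-trivial relation $\sum X_if_i=0$ would thus give, in the highest degree, a non-trivial relation $\sum x_i^{p^3}f_i'=0$ with $\deg f_i'<p^3$. This is impossible, since the three summands have no monomial in common.\eop

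Put
\[
w_0=2p^3-p^2-p+1,
\]
which is the weight of $\lambda_0y_0^{p^2-1}y_1^{p-1}$. For $\xi\in H^*(V;S^{w_0})$, formula (\ref{loc}) gives
\[
\rho(\xi)=b(\xi)\sum_i x_ie_i+(\text{terms of degree}\geq2\text{ in the }e_i)
\]
with $b(\xi)\in\mathcal{O}[L^{-1}]$. Since $x_1b(\xi)$ lies in $R[x]$, so does $b(\xi)$. Hence $b(\xi)\in\mathcal{O}$ by Lemma 2.1, and we can define
\[
\varphi:H^*(V;S^{w_0})\longrightarrow R,\qquad\varphi(\xi)=\Phi\cdot c(b(\xi)).
\]
This map is $R$-linear and lowers cohomological degrees by $4p+1$. It kills the multiples of the $X_i$.

\stmt{Lemma 3.6}{If $K$ has order $p$ and $\xi\in\mathcal{F}_K^j$, then $\ord_K\varphi(\xi)\geq j/2-1$.}

\pf Take an adapted basis. By naturality, every monomial of $\rho(\xi)$ has cohomological degree at least $j$ in $u_2,u_3,e_2,e_3$. The coefficient of $e_1$ is $x_1b(\xi)$, so $\ord_Kb(\xi)\geq j/2$. Now use Lemma 2.1 and $\ord_K\Phi\geq p-2$.\eop

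\section{Residues on the projective plane}

Let $\mathcal{M}$ be a bounded complex of $kV$-modules with finite dimensional cohomology, and put $H=H^*(V;\mathcal{M})$. Write $H^i_{\mathfrak m}(H)$ for its local cohomology at $\mathfrak m=(u_1,u_2,u_3)$. Write $\check H^i(H)$ for the cohomology of the \v Cech complex $\bigoplus H[u_i^{-1}]\to\bigoplus H[(u_iu_j)^{-1}]\to\cdots$. Elements of $\check H^0(H)$ will be called \textsl{sections} over the plane $\operatorname{Proj}R$. The rational points of this plane are the subgroups $K$ of order $p$.

We use the spectral sequences of Greenlees \cite{Gr}, converging to homology and to Tate cohomology:
\begin{align}
H^i_{\mathfrak m}(H)&\ \Longrightarrow\ H_{-*}(V;\mathcal{M}),\label{lc}\\
\check H^i(H)&\ \Longrightarrow\ \widehat H^*(V;\mathcal{M}).\label{ch}
\end{align}
They exist for groups of any rank. They arise by applying the stable Koszul and \v Cech constructions to cochains, and from $E_2$ on they are natural and independent of the basis; see also \cite{GM}. If $\mathcal{M}$ lies in degrees $\leq m$, then in degrees $>m$ the abutment of (\ref{lc}) vanishes and that of (\ref{ch}) is $H$.

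In rank $3$ the sequence (\ref{ch}) has three columns, and gives exact sequences
\begin{equation}\label{ex}
\widehat H^{d-1}(V;\mathcal{M})\to\check H^0(H)^{d-1}\overset{d_2}{\longrightarrow}\check H^2(H)^{d-2}\overset{\partial}{\longrightarrow}\widehat H^d(V;\mathcal{M}).
\end{equation}
The group $\check H^2(H)=H\otimes_R\check H^2(R)$ is spanned by fractions $[\xi/u_1^au_2^bu_3^c]$. For an $R$-linear map $\psi:H\to R$ of degree $-d-4$, put
\[
\Res_\psi[\xi/u_1^au_2^bu_3^c]=\text{the coefficient of }u_1^{a-1}u_2^{b-1}u_3^{c-1}\text{ in }\psi(\xi).
\]
Since $\check H^2(R)$ is a shift of the graded dual of $R$, every functional on $\check H^2(H)^{d-2}$ equals $\Res_\psi$ for a unique $\psi$. A change of basis multiplies $\Res_\psi$ by a non-zero constant.

\bigskip\noindent\textbf{Definition 4.1.} A functional $f$ on $\widehat H^d(V;\mathcal{M})$ \textsl{realizes} $\psi$ if $\Res_\psi=f\circ\partial$.
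\bigskip

Thus every $f$ realizes a unique $\psi$, naturally in $\mathcal{M}$. Conversely, $\psi$ can be realized if and only if $\Res_\psi\circ d_2=0$.

Fix a point $K$ and an adapted basis. Let $\mathcal{N}=C^*(K;\mathcal{M})$, a complex of $V/K$-modules with $H^*(V/K;\mathcal{N})=H$. The Hochschild--Serre filtration is
\[
\mathcal{F}_K^jH^n=\operatorname{Im}\bigl(H^n(V/K;\tau_{\leq n-j}\mathcal{N})\to H^n\bigr).
\]
The terms of the \v Cech complex in which $u_1$ is inverted form a subcomplex, namely the stable Koszul complex of $(u_2,u_3)$. So for all $a$ and $m$, division by $u_1^a$ gives a map of spectral sequences
\begin{equation}\label{cmp}
\bigl(\text{(\ref{lc}) for }V/K\text{ and }\tau_{\leq m}\mathcal{N}\bigr)\longrightarrow\bigl(\text{(\ref{ch}) for }V\text{ and }\mathcal{M}\bigr).
\end{equation}
It sends $[\xi/u_2^bu_3^c]$ to $[\xi/u_1^au_2^bu_3^c]$. It sends an element $\sigma$ of column $0$ to the section $\sigma/u_1^a$ supported at $K$.

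\stmt{Lemma 4.2}{If $\psi$ can be realized, then $\ord_K\psi(\xi)\geq j/2-1$ for all $\xi\in\mathcal{F}_K^j$.}

\pf Let $\xi$ have degree $n$, and lift it to $H^n(V/K;\tau_{\leq n-j}\mathcal{N})$. The fraction $[\xi/u_2^bu_3^c]$ lies in the last column of (\ref{lc}), in total degree $n-2(b+c)+2$. If $b+c-2<j/2-1$, this degree exceeds $n-j$, so the fraction is a boundary. By (\ref{cmp}) we then have $\partial[\xi/u_1^au_2^bu_3^c]=0$ for every $a$. Hence $\psi(\xi)$ contains no monomial of order less than $j/2-1$.\eop

By Lemma 3.6 the map $\varphi$ satisfies this necessary condition. The main step of the paper is to show that nothing else obstructs it.

\stmt{Lemma 4.3}{The map $\varphi$ is realized by a functional $f$ on $H^{4p-3}(V;S^{w_0})$ which vanishes on the multiples of $X_1,X_2,X_3$.}

\pf Put $H=H^*(V;S^{w_0})$, and let $\sigma$ be a section of degree $4p-4$. We show in three steps that $\Res_\varphi(d_2\sigma)=0$.

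\medskip\noindent\textsl{Step 1. Reduction to torsion sections.} The sequence (\ref{ex}) and the map $c\circ b$ are $k^\times$-equivariant. The form $\Phi$ has character $t^{-2}$, and $[1/u_1u_2u_3]$ has character $t^{-3}$. So $\Res_\varphi$ vanishes on all eigenspaces except that of $t^{-1}$, and we may assume that $\sigma$ has this character. Since $w_0\equiv1$ mod $p-1$, the congruence (\ref{cong}) says that the image of $\sigma$ in $H[L^{-1}]$ has exterior degree $0$. But this image is divisible by $\lambda_0$. Hence it is zero, and $\sigma$ is torsion.

\medskip\noindent\textsl{Step 2. Reduction to sections supported at points.} Let $D\subset V$ have rank $2$, and put $U=H^*(D;S_D)/\tors$. By (\ref{tf}), the restriction of $\sigma$ to $D$, taken modulo torsion, lies in $\check H^0(U)\otimes N(S_{V/D})$. By Lemma 3.3 it also lies in $U[L_D^{-1}]\otimes\nu N(S_{V/D})$. It is therefore of the form $\nu\sigma_D$ with $\sigma_D\in\check H^0(U)\otimes N(S_{V/D})$.

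Torsion sheaves on a projective line have no first cohomology, so $\sigma_D$ lifts to a section of $H^*(D;S^{w_0})$. The sequence (\ref{ch}) for $D$ has two columns, so this section comes from a class $\theta_D\in H^{4p-4}(D;S^{w_0})$. The transfer of $\theta_D$ to $V$ restricts to $\nu\theta_D$ on $D$. It is killed by the equation of $D$, so it is torsion and restricts to a torsion class on every other subgroup of rank $2$.

Subtract all these transfers from $\sigma$. By (\ref{ex}) this does not change $d_2\sigma$. By Lemma 3.3 the new section vanishes at every point that lies on at most one rational line. It is thus a sum of sections, each supported at a single rational point.

\medskip\noindent\textsl{Step 3. A section supported at a point $K$.} In an adapted basis $\sigma=\sigma_0/u_1^a$, where $\sigma_0\in H^m$ is killed by a power of $(u_2,u_3)$. Lift $\sigma_0$ to $\sigma_1\in H^m(V/K;\tau_{\leq m}\mathcal{N})$. We claim that $\sigma_1$ may also be assumed to be killed by a power of $(u_2,u_3)$.

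To see this, consider
\[
\mathcal{R}=\bigoplus_{m\geq0}H^*(V/K;\tau_{\leq m}\mathcal{N}).
\]
It is a module over $R[\tau]$, where $\tau$ is induced by $\tau_{\leq m}\to\tau_{\leq m+1}$, and $u_1$ raises $m$ by $2$. The exact couple of (\ref{HS}) identifies $\mathcal{R}/\tau$ with the permanent cycles in $E_2$, so $\mathcal{R}$ is finitely generated. The kernel $\mathcal{T}$ of $\mathcal{R}\to\bigoplus_mH$ is the $\tau$-power torsion. It is therefore killed by a fixed power of $\tau$, and $\mathcal{T}/\tau=\mathcal{B}(K,V)$. By Lemma 3.4, a power of $(u_1u_2,u_1u_3)$ kills $\mathcal{T}$. Since a power of $(u_2,u_3)$ carries $\sigma_1$ into $\mathcal{T}$, the claim holds after multiplying $\sigma_1$ by a power of $u_1$ and increasing $a$ and $m$ accordingly.

Now $\sigma_1$ lies in column $0$ of the source of (\ref{cmp}). Its differential has the form $[\xi/u_2^qu_3^q]$, with $\xi\in H^{m+4q-1}(V/K;\tau_{\leq m}\mathcal{N})$. Hence
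\[
d_2\sigma=\pm[\xi/u_1^au_2^qu_3^q]\qquad\text{with }\xi\in\mathcal{F}_K^{4q-1}.
\]
By Lemma 3.6, $\ord_K\varphi(\xi)\geq2q-1$. The residue is the coefficient in $\varphi(\xi)$ of a monomial of order $2q-2$, so it is zero.

\medskip
We have shown that $\Res_\varphi$ descends to $\operatorname{Im}\partial$. Apply ii) of Lemma 3.5 to the functor $\mathcal{G}=H^{4p-3}(V;-)/\operatorname{Im}\partial$. It shows that a sum $\sum X_i\xi_i$ lies in $\operatorname{Im}\partial$ only if every $\xi_i$ does. Our functional vanishes on such sums, because $\varphi$ kills the multiples of the $X_i$. So it extends to the required $f$.\eop

\section{Proofs of Theorems A and B}

\subsection{The group $Q$}

Suppose throughout \S5.1 that (\ref{SS}) collapses. Let $\mathcal{S}=C^*(BT)$, regarded as a complex of $kV$-modules, and let $\mathcal{S}_w=\tau_{\leq2w}\mathcal{S}$. By our assumption the groups $H_w=H^*(V;\mathcal{S}_w)$ embed in $H^*(BQ)$, with
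\[
H_wH_{w'}\subset H_{w+w'},\qquad H_w/H_{w-1}=H^{*-2w}(V;S^w).
\]
The image of $\xi\in H_w$ in this quotient is its \textsl{symbol} $\bar\xi$.

Let $\alpha\in H^3(BQ)$ be the reduction of the integral class of the extension $S^1\to(S^1)^V\rtimes V\to Q$. Put
\[
\eta_0=\beta P^1\alpha,\qquad\eta_1=\beta P^pP^1\alpha.
\]
These classes vanish on $BT$, so $\alpha\in H_1$, $P^1\alpha\in H_p$, $\eta_0\in H_p$ and $\eta_1\in H_{p^2}$. From $\beta\alpha=0$, instability and the Adem relations one gets
\begin{equation}\label{adem}
P^i\eta_0=0\quad(0<i<p),\qquad P^p\eta_0=\eta_1,\qquad P^{p+1}\eta_0=\eta_0^p.
\end{equation}

The group $Z=\operatorname{Hom}(V,S^1)\subset T$ is central in $Q$. We have $H^*(Z)=k[x]\otimes\Lambda(f_1,f_2,f_3)$ with $\beta f_i=x_i$, and restriction from $T$ to $Z$ induces $\rho$. Over $Z\times V$ the extension is the Heisenberg extension. So, after adjusting its sign, $\alpha$ restricts to $\beta\sum f_ie_i=\sum(x_ie_i-f_iu_i)$. It follows that
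\begin{equation}\label{sym}
\rho(\bar\alpha)=\sum_i x_ie_i,\qquad\rho(\bar\eta_0)=Y_0,\qquad\rho(\bar\eta_1)=Y_1.
\end{equation}

\stmt{Lemma 5.1}{Let $K\subset V$ have order $p$. Let $e\in H^1(V)$ be non-zero on $K$, and put $u=\beta e$. Then, for a suitable sign,
\begin{align*}
\theta_0&=u^{(p-3)/2}\,(uP^1\alpha-u^p\alpha\pm e\eta_0)\in\mathcal{F}_K^1H_p,\\
\theta_1&=\eta_0^p-u^{p-1}\eta_1+u^{p^2-1}\eta_0\in\mathcal{F}_K^2H_{p^2}.
\end{align*}}

\pf Put $V'=\ker e$. Steenrod's equivariant diagonal gives a morphism $\mathcal{S}^{\otimes p}\to\mathcal{S}$ in the derived category of $V\times\mathbb{Z}/p$. Since $\mathcal{S}_w^{\otimes p}$ lies in degrees $\leq2pw$, it induces $\mathcal{S}_w^{\otimes p}\to\mathcal{S}_{pw}$. Restrict along $(1,e):V\to V\times\mathbb{Z}/p$. The source then becomes the tensor induction of $\mathcal{S}_w$ from $V'$. So for each $V$-space $Y$ there is an Evens norm \cite{E}
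\[
H^n_{V'}(Y;\mathcal{S}_w)\longrightarrow H^{pn}_V(Y;\mathcal{S}_{pw}),
\]
which is natural in $Y$ and sends $0$ to $0$.

Let $n=2w+j$, and let $Y$ be the $(j-1)$-skeleton of $E(V/K)$. The source vanishes, because $V'$ acts freely on $Y$. The kernel of restriction from a point to $Y$ is $\mathcal{F}_K^j$. Hence, for $\xi\in H_w$ of degree $n$, the norm of $\xi|_{V'}$ lies in $\mathcal{F}_K^jH_{pw}$. By the definition of the reduced powers \cite[Ch.~VII]{SE}, its image in $H^*(BQ)$ is a non-zero multiple of
\[
\sum_i(-1)^i\bigl(u^{m_i}P^i\xi\pm e\,u^{m_i-1}\beta P^i\xi\bigr),\qquad m_i=(n-2i)(p-1)/2.
\]
Take $\xi=\alpha$ and $\xi=\eta_0$, and use (\ref{adem}).\eop

\noindent\textbf{Proof of Theorem B.} Put
\[
W=w_0+p-1=2p^3-p^2,\qquad d=2w_0+4p-3=2W+2p-1.
\]
Choose classes $\widetilde X_i\in H_{p^3}$ with symbols $X_i$. Applying ii) of Lemma 3.5 to symbols gives
\[
H_{w_0}\cap\sum_i\widetilde X_iH_{W-p^3}=\sum_i\widetilde X_iH_{w_0-p^3}.
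\]
Let $f$ be as in Lemma 4.3, and consider the functional $\xi\mapsto f(\bar\xi)$ on the degree $d$ part of $H_{w_0}$. By the last formula it extends to a functional on the degree $d$ part of $H_W$ which kills $\sum\widetilde X_iH_{W-p^3}$. As $d>2W$, this group is $\widehat H^d(V;\mathcal{S}_W)$. So the extension realizes an $R$-linear map $\psi:H_W\to R$. By naturality,
\begin{enumerate}
\item[a)] $\psi(\xi)=\varphi(\bar\xi)$ for $\xi\in H_{w_0}$;
\item[b)] $\psi(\widetilde X_i\zeta)=0$ for $\zeta\in H_{W-p^3}$.
\end{enumerate}
We claim that moreover
\begin{enumerate}
\item[c)] $\psi(\eta_0^{p^2}\zeta)=0$ for $\zeta\in H_{W-p^3}$.
\end{enumerate}

Put $\varepsilon=\eta_0^{p^2}-\sum u_i^{p^2}\widetilde X_i\in H_{p^3}$. The image of its symbol in (\ref{loc}) has exterior degree $0$. Indeed, the first term is a $p$-th power, and the others are covered by i) of Lemma 3.5. By (\ref{rel}) and (\ref{sym}) the symbol is killed by $\rho$, so it is torsion. By (\ref{loc}), all classes of weights $p^3-1,\dots,p^3-p+2$ are torsion as well. Hence $L^q\varepsilon\in H_{p^3-p+1}$ for some $q$.

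The symbol of $L^q\varepsilon$ in this weight has even degree and is divisible by $\lambda_0$ in (\ref{loc}). So its image under $\rho$ has only terms of degree $\geq2$ in the $e_i$. Since $L^q\varepsilon\zeta\in H_{w_0}$, property a) gives $L^q\psi(\varepsilon\zeta)=0$. Together with b), this proves c).

Now let $K$ and $u$ be as in Lemma 5.1. The filtration $\mathcal{F}_K$ is multiplicative, so
\[
\xi_K=\eta_0^{p^2-1}\,\theta_1^{p-1}\,\theta_0\in\mathcal{F}_K^{2p-1}H_W.
\]
By Lemma 4.2, $\ord_K\psi(\xi_K)\geq p-1$. On the other hand, expanding the product gives
\[
\xi_K\equiv u^{a}\,\eta_0^{p^2-1}\eta_1^{p-1}(P^1\alpha-u^{p-1}\alpha)\mod\eta_0^{p^2}H_{W-p^3}
\]
for some $a$. By a) and (\ref{sym}) we have $\psi(\eta_0^{p^2-1}\eta_1^{p-1}\alpha)=\Phi$. Put
\[
\Psi=\psi(\eta_0^{p^2-1}\eta_1^{p-1}P^1\alpha).
\]
This form has degree $\deg\Phi+p-1$ and does not depend on $K$ or $u$. By c),
\[
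\psi(\xi_K)=u^a(\Psi-u^{p-1}\Phi).
\]
Thus $\ord_K(\Psi-u^{p-1}\Phi)\geq p-1$ for all $K$ and $u$. This contradicts Lemma 2.2.\eop

\subsection{The group $PU(n)$}

We use the following facts about Lannes' functor \cite{La,DW,HLS}. Let $A$ be an elementary abelian $p$-subgroup of a compact Lie group $G$. The functor $T_A$ on unstable modules is exact, and commutes with suspensions and tensor products. For an unstable $H^*(BG)$-module $M$, let $\mathbf{T}M$ be the component of $T_AM$ belonging to the inclusion $A\subset G$. Then for every finite $G$-complex $Y$ there is a natural isomorphism
\begin{equation}\label{T}
\mathbf{T}H^*_G(Y)\cong H^*_{C_G(A)}(Y^A).
\end{equation}

\noindent\textbf{Proof of Theorem A.} Let $G=PU(n)$ with $n=p^3m$, and let $T_n$ be its diagonal torus. The sequence (\ref{EM}) is the spectral sequence of the \v Cech nerve $U_\bullet$ of $BU(n)\to BG$. Let $U'_\bullet$ be the \v Cech nerve of $BT_n\to BG$, that is, the Borel construction on $(G/T_n)^{\bullet+1}$.

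These two spectral sequences agree from $E_2$ on. Indeed, consider the double complex $H^*(U_a\times_{BG}U'_b)$. For fixed $b$ it resolves $H^*(U'_b)$, because $BU(n)\to BG$ has a section over $BT_n$. For fixed $a$ it resolves $H^*(U_a)$, because it is the Amitsur complex of the flag bundle of a vector bundle, whose cohomology is free over that of the base. So both projections from the diagonal simplicial space induce isomorphisms on $E_2$.

Index the coordinates of $\mathbb{C}^n$ by $V\times\{1,\dots,m\}$. Let $A\subset T_n$ be generated by the characters of $V$ and by the scalars of order $p$ on the $m$ blocks. It has rank $m+2$. No root is trivial on $A$, so $C_G(A)$ normalizes $T_n$, and $(G/T_n)^A$ is the Weyl group. A permutation centralizes $A$ exactly when it acts by one and the same translation of $V$ on every block. Hence $C_G(A)=T_n\rtimes V$.

Apply $\mathbf{T}$ to the exact couple of the skeleta of $|(G/T_n)^{\bullet+1}|$. The $A$-fixed set of this space is a free contractible $V$-complex on which $T_n$ acts trivially. So by (\ref{T}) the result is the Serre spectral sequence of
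\[
BT_n\to B(T_n\rtimes V)\to BV.
\]
The diagonal map $T\to T_n$ and the projection to the first block make (\ref{SS}) a retract of this spectral sequence. By Theorem B it has a non-zero differential $d_r$ with $r\geq2$. Since $\mathbf{T}$ is exact, (\ref{EM}) has one too.\eop

\section{Main consequence and an example}

For the classifying stack $BPGL_n$ over $k$, write $H^i_{\mathrm{H}}=\bigoplus_{a+b=i}H^a(BPGL_n,\Omega^b)$ for its Hodge cohomology and $H^i_{\mathrm{dR}}$ for its de Rham cohomology, as in \cite{To}. Let $E_2^i$ be the part of total degree $i$ of the second page of (\ref{EM}).

\stmt{Theorem C}{Let $p\geq5$ and $n=p^3m$. Then $\dim H^i_{\mathrm{H}}=\dim H^i_{\mathrm{dR}}=\dim E_2^i$ for all $i$, and there is a constant $\epsilon>0$ such that, for all large $N$,
\begin{equation}\label{gap}
\sum_{i\leq N}\bigl(\dim E_2^i-\dim H^i(BPU(n))\bigr)\geq\epsilon\,N^{m+2}.
\end{equation}
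In particular, the differences $\dim H^i_{\mathrm{dR}}-\dim H^i(BPU(n))$ are unbounded.}

\pf Kubrak and Scavia \cite[\S1, \S4.1]{KS} construct a spectral sequence converging to $H^*_{\mathrm{H}}$ whose second page is that of (\ref{EM}). It is a direct sum of spectral sequences, one for each $\Omega^b$. The Hodge cohomology of $BGL_n$ and of $B\mathbb{G}_m$ lies in bidegrees $(b,b)$, so each summand has a single row. Hence $\dim H^i_{\mathrm{H}}=\dim E_2^i$. Petrov \cite{P} proved that the Hodge-to-de Rham spectral sequence of the classifying stack of a reductive group in positive characteristic degenerates. This gives the other equality.

For (\ref{gap}) we use the spectral sequence of $U'_\bullet$. By the proof of Theorem A, some differential $d_r$ with $r\geq2$ has, in some column, an image $M$ with $\mathbf{T}M\neq0$. This $M$ is a subquotient of the equivariant cohomology of a pair of finite $G$-complexes. So it is a finitely generated unstable $H^*(BG)$-module.

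By the Cartan formula, the annihilator $\mathfrak a$ of $M$ is stable under Steenrod operations. The non-zero module $\mathbf{T}M$ is a module over $\mathbf{T}(H^*(BG)/\mathfrak a)$. This ring vanishes unless the restriction $H^*(BG)\to H^*(A)$ kills $\mathfrak a$. Since $H^*(A)$ is finite over $H^*(BG)$, the Krull dimension of $M$ is at least $\operatorname{rank}A=m+2$. Hence the part of $M$ in degrees $\leq N$ has dimension at least $\epsilon N^{m+2}$ for large $N$. As $M$ is lost in passing from $E_2$ to $E_\infty$, we obtain (\ref{gap}).\eop

\noindent\textbf{Example 6.1.} The smallest case is $p=5$ and $n=125$. Here $\Phi=(u_1^5u_2-u_1u_2^5)^3$, and the functional of Lemma 4.3 is defined on $H^{17}(V;H^{442}(BT))$. By Theorem C, the de Rham Betti numbers of $BPGL_{125}$ over $\mathbb{F}_5$ in degrees up to $N$ exceed the mod $5$ Betti numbers of $BPU(125)$ by a total of at least $\epsilon N^3$, for large $N$.

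\bigskip\noindent\textbf{Remark 6.2.} The obstruction is the term $u^p\alpha$ in Lemma 5.1. It has lower weight than the other terms of $\theta_0$, so it is invisible on the second page. At any one point $K$ it can be absorbed by replacing $P^1\alpha$ with $P^1\alpha-u^{p-1}\alpha$. Lemma 2.2 shows that this cannot be done at all rational points at once.

\end{document}
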